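\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\adv}{\mathrm{adv}}

\title{The Sample Complexity of Stackelberg Games\\ with Noisy Followers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Stackelberg game} (SG), learning an optimal commitment from the follower's best responses may take exponentially many samples. Real followers are noisy, and noise reveals actions that an exact optimizer would hide. In this paper, we determine how much noise helps. When the follower's utilities are subject to i.i.d.\ errors of scale $\sigma$, we find the sample complexity for \emph{all} numbers of actions, \emph{all} $\sigma\le1$, and every error law with a regular tail, up to polynomial factors and a constant in the exponent. In large games it is $\exp(\widetilde\Theta(\sigma^{-2/3}))$ for the logit follower and $\exp(\widetilde\Theta(\sigma^{-1}))$ for the probit one, and it is polynomial exactly when the errors have power-law tails. We also treat exact best responses in games whose payoffs are perturbed once, as in smoothed analysis. There, the sample complexity is $\exp(\widetilde\Theta(\sigma^{-2}))$, because an \emph{exactly} optimal commitment uses only $\widetilde{\mathcal O}(\sigma^{-2})$ actions. In $m\times m$ games, it turns from superpolynomial to polynomial when $\sigma$ is of order $1/\sqrt{\log m}$.
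\end{abstract}

\section{Introduction}

Many strategic interactions give one party the power to move first. In a \emph{Stackelberg game} (SG), a \emph{leader} announces a mixed strategy and a \emph{follower} reacts to it. Finding the best announcement is easy when the payoffs are known~\citep{CS06}. In applications, the follower's payoffs are seldom known, and the leader has to learn from the reactions that it observes.

One would like to do so with a number of samples polynomial in the numbers $m$ and $n$ of leader's and follower's actions. With exact best responses, this is impossible~\citep{Peng19}. The assumption-free algorithm of \citet{BBCMG} uses $\binom{m+n}{n}$ samples, up to polynomial factors. The obstacle is a valuable follower's action that is played only on a tiny, unknown set of commitments.

This obstacle appears to depend on a follower who never errs, or on payoffs tuned with great care. It is therefore natural to ask whether noise removes it. \citet{Wu22} called the benefit of noisy responses the \emph{blessing of bounded rationality}. However, for the logit follower with noise scale $\sigma$, known guarantees are in the worst case exponential in $1/\sigma$, or polynomial with a degree that grows with the game~\citep{Wu22,Chen23,Zhang26}. The true rate has remained unknown.

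In this paper, we find this rate. Suppose that the follower perceives each expected utility with an independent error $\sigma\xi$, where the tail of $\xi$ decays like $e^{-\psi(x)}$. We prove that, up to factors polynomial in $m$, $n$, $1/\sigma$, and the inverse accuracy, the sample complexity is $\exp(\Theta(\cE))$, where
\begin{equation}\label{eq:E}
\begin{gathered}
\cE\coloneqq\max_{1\le k\le n}\min\Big\{H_k,\ \psi\Big(\frac{\eta_k}{\sigma}\Big)\Big\},\\
H_k\coloneqq\log\binom{m+k}{k},\qquad
\eta_k\coloneqq\min\Bigg\{1,\sqrt{\frac mk},\sqrt{\frac{\log(en/k)}{k}}\Bigg\}.
\end{gathered}
\end{equation}
No relation among $m$, $n$, and $\sigma$ is assumed. As $\sigma\to0$, the quantity $e^{\cE}$ becomes the binomial term of \citet{BBCMG}. For logit, $\cE$ grows only as the power $2/3$ of the rationality parameter $1/\sigma$, up to logarithms. Thus, the exponential dependence on $1/\sigma$ can be avoided in every game, while a stretched-exponential one cannot.

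Our second result concerns noise that is drawn only once. The follower's payoff matrix is perturbed by Gaussians of standard deviation $\sigma$, and the follower then best responds exactly. We prove that the perturbed game has an optimal commitment of support $\widetilde{\mathcal O}(\sigma^{-2})$, and that the resulting sample bound is tight up to logarithms in the exponent. Table~\ref{tab} collects the rates.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Follower & Sample complexity, up to polynomial factors\\
\midrule
Power-law errors & polynomial\\
Logit (Gumbel errors) & $\exp\widetilde\Theta(\min\{m,n,\sigma^{-2/3}\})$\\
Probit (Gaussian errors) & $\exp\widetilde\Theta(\min\{m,n,\sigma^{-1}\})$\\
Errors with tail $e^{-x^\alpha}$ & $\exp\widetilde\Theta(\min\{m,n,\sigma^{-2\alpha/(\alpha+2)}\})$\\
Exact best responses, smoothed game & $\exp\widetilde\Theta(\min\{m,n,\sigma^{-2}\})$\\
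\bottomrule
\end{tabular}
\caption{Our results. The tilde hides powers of $\log(mn)$. For the first four rows, Equation~\eqref{eq:E} gives the exponent up to a constant factor.}
\label{tab}
\end{table}

We count samples only. We do not bound running times or optimize polynomial factors, and the leader is assumed to know the law of the errors.

\section{Preliminaries}

We identify the players' actions with $[m]$ and $[n]$, where $m,n\ge2$. The follower's payoffs form a matrix $U\in[0,1]^{m\times n}$ with columns $u_1,\dots,u_n$, and the leader's payoffs have columns $\ell_1,\dots,\ell_n\in[0,1]^m$. If the leader commits to $p$ in the simplex $\Delta_m$ and the follower plays $j$, they get $\ell_j\cdot p$ and $u_j\cdot p$, respectively. We write
\[
\gap^U_j(p)\coloneqq\max_{h\in[n]}u_h\cdot p-u_j\cdot p ,
\]
which is a $1$-Lipschitz function of $p$ in the norm $\|\cdot\|_1$. Action $j$ is a \emph{best response} on the region $\cP_j\coloneqq\{p\in\Delta_m\mid\gap^U_j(p)=0\}$. A strategy is \emph{$k$-uniform} if its entries are multiples of $1/k$. There are at most $e^{H_k}$ such strategies. We denote the pure strategies by $e_1,\dots,e_m$. All logarithms are natural.

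\paragraph{Learning from noisy responses}
We use the random-utility model of quantal response~\citep{MP95}. Fix $\sigma\in(0,1]$. A \emph{sample} is a call to $\texttt{Oracle}(p)$, which draws fresh i.i.d.\ errors $\xi_1,\dots,\xi_n$ with density $f$ and returns the action $j$ maximizing $u_j\cdot p+\sigma\xi_j$. For $v\in\R^n$, let $\phi(v)\in\Delta_n$ be the law of the maximizer of $v_j+\xi_j$. Then, the response to $p$ has law $\pi^U(p)\coloneqq\phi(U^\top p/\sigma)$, and the value of $p$ to the leader is $\sum_j\pi^U_j(p)\,\ell_j\cdot p$. A commitment is \emph{$\epsilon$-optimal} if its value is within $\epsilon$ of the maximum. The leader knows its own payoffs, $f$, and $\sigma$, but not $U$.\footnote{A lower bound $\sigma$ on the true scale $\sigma'$ is enough, since the payoffs $U$ at scale $\sigma'$ give the same responses as $(\sigma/\sigma')U$ at scale $\sigma$.}

\paragraph{On the law of the errors}
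Only the order of magnitude of the log-tail matters.

\begin{definition}
The errors have \emph{profile} $\psi$, a non-decreasing unbounded function $[0,\infty)\to[1,\infty)$, if there is $K\ge2$ such that $\psi(1)\le K$, $f\le K$ on $\R$, and, for all $x\ge0$,
\[
\psi(2x)\le K\psi(x),\qquad f(x)\ge e^{-K\psi(x)},\qquad \Pp(|\xi|\ge x)\le Ke^{-\psi(x)/K}.
\]
\end{definition}

Gumbel errors (logit) have profile $1+x$, Gaussian errors (probit) have profile $1+x^2$, and Student errors have profile $1+\log(1+x)$. We assume throughout that the errors have a profile. The symbols $c,C$ denote positive constants that depend only on $K$ and may change between occurrences. Constants with a subscript are absolute and fixed.

For $\tau\in(0,1/2]$, let $D_\tau\coloneqq2^{i+1}$, where $i\ge0$ is the least integer with $\psi(2^i)\ge K\log(K/\tau)$. Then,
\begin{equation}\label{eq:D}
\Pp(|\xi|\ge D_\tau/2)\le\tau,\qquad \psi(D_\tau)\le C\log(1/\tau).
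\end{equation}
We say that action $j$ is \emph{$D$-close} at $p$ in $U$ if $\gap^U_j(p)\le\sigma D$. An action that is not $D_\tau$-close is played with probability at most $2\tau$. Indeed, either its error or that of a fixed best response must exceed $D_\tau/2$ in absolute value.

\section{State of the art of learning from noisy responses}

\subsection{Exact best responses}

The algorithms of \citet{LCM09}, \citet{Peng19}, and \citet{BBCMG} reconstruct the regions $\cP_j$. The last two rule out undiscovered actions by checking the vertices of the regions found so far. We will use the following guarantee in Section~\ref{sec:smoothed}.

\begin{theorem}[{\citealp[Appendix F]{BBCMG}}]\label{thm:source}
Suppose that the payoffs are rationals in $[0,1]$ of bit-complexity at most $L$, and that the follower best responds, with ties broken in the leader's favor. There is an algorithm that, with probability at least $1-\zeta$, returns an optimal commitment using $\widetilde{\mathcal O}\big(n^2\big(m^7L\log(1/\zeta)+\binom{m+2n}{m}\big)\big)$ samples.
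\end{theorem}

\subsection{Logit responses}

\citet{Wu22} recover the follower's payoffs by querying pure strategies. Their cost is inversely proportional to the smallest response probability, which can be below $e^{-1/\sigma}$. The regret bounds of \citet{Chen23} also contain terms exponential in $1/\sigma$. \citet{BKR26} obtain the optimal decay of the error with the number of samples, after a warm-up phase.

The closest work is that of \citet{Zhang26}, on regret in Stackelberg Markov games. Its additive cost is polynomial in $1/\sigma$ and in the other parameters, with a degree that depends on $n$. This uses the fact that some optimal commitment has support at most $n$. The same work shows that no polynomial of fixed degree can serve for all games.

These results leave a wide gap. For $m=n=1/\sigma$, we know of no earlier upper bound of the form $e^{o(m)}$. The answer turns out to be $\exp(\Theta((m\log m)^{2/3}))$. We also know of no comparable results for other error laws, or for smoothed SGs.

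\section{Learning an optimal commitment from noisy responses}\label{sec:upper}

At a high level, there are two ways of finding an action that is played only near an unknown commitment. The leader can wait for a large error, or it can search for that commitment. Our algorithm does some of each. Every commitment is within $\mathcal O(\eta_k)$, in terms of follower's payoffs, of one of the $e^{H_k}$ strategies that are $k$-uniform. At that strategy, the action shows up after about $e^{\psi(\eta_k/\sigma)}$ samples. For logit, the total cost is roughly $\exp(k+1/(\sigma\sqrt k))$, which is smallest at $k=\sigma^{-2/3}$. If the noise is too weak for every $k\le n$, the algorithm checks vertices instead.

Section~\ref{sec:main} gives the main procedure. Section~\ref{sec:fit} explains how rare responses are turned into payoff estimates, and Section~\ref{sec:basic} shows that no relevant action is missed.

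\subsection{\texttt{Learn-Noisy-Commitment}}\label{sec:main}

Algorithm~\ref{alg} maintains a finite set $Z\subseteq\Delta_m$, which it joins to $e_1$ by finely spaced paths. With $T\coloneqq\lceil2/\sigma\rceil$, the \emph{base points} and the \emph{query points} are
\begin{align*}
\cB(Z)&\coloneqq\{(1-t/T)e_1+(t/T)z\mid z\in Z,\ t=0,\dots,T\},\\
\cQ(Z)&\coloneqq\cB(Z)\cup\{(1-\sigma)q+\sigma e_i\mid q\in\cB(Z),\ i\in[m]\}.
\end{align*}
We let $\cR^U_D(Z)$ be the set of actions that are $D$-close in $U$ at some base point. The function $\kappa$ and the constant $C_0$ come from Lemmas~\ref{lem:ident} and~\ref{lem:sparse} below.

\begin{algorithm}[h]
\caption{\texttt{Learn-Noisy-Commitment}}\label{alg}
\begin{algorithmic}[1]
\Require $\epsilon,\zeta\in(0,1/2]$
\State $D^\circ\gets D_{\epsilon/(8n)}$;\quad $\delta\gets\sigma\epsilon/(8Kn^3)$
\If{$H_k\ge\psi(\eta_k/\sigma)$ for some $k\in[n]$} \Comment{Sparse mode}
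\State $k\gets$ the least such value;\quad $Z\gets$ all $k$-uniform strategies
\State $D\gets D^\circ+1+2C_0\eta_k/\sigma$;\quad $\textit{phases}\gets1$
\Else \Comment{Vertex mode}
\State $Z\gets\{e_1\}$;\quad $D\gets D^\circ+1$;\quad $\textit{phases}\gets n$
\EndIf
\For{$t=1,\dots,\textit{phases}$}
\State \textbf{if} $t>1$ \textbf{then} $Z\gets Z\cup\texttt{Basic-Points}(\widehat U)$
\State $\widehat U\gets\texttt{Fit-Payoffs}(Z,\ \delta\kappa(D+3),\ \zeta/n)$
\EndFor
\State $\widehat\pi\gets$ response law of a follower with payoffs $\widehat U$ and action set $\widehat S\coloneqq\cR^{\widehat U}_{D+1}(Z)$
\State \Return a maximizer of $\sum_j\widehat\pi_j(p)\,\ell_j\cdot p$ over $p\in\Delta_m$
\end{algorithmic}
\end{algorithm}

The samples do not depend on the leader's payoffs, and the algorithm learns the whole response map. Formally:

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} uses at most $\big(\frac{mn}{\sigma\epsilon}\big)^{C}e^{C\cE}\log(1/\zeta)$ samples. With probability at least $1-\zeta$, it holds that $\|\widehat\pi(p)-\pi^U(p)\|_1\le\epsilon$ for all $p\in\Delta_m$, and the output is $\epsilon$-optimal.
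\end{theorem}

\subsection{\texttt{Fit-Payoffs}}\label{sec:fit}

On input $(Z,\theta,\zeta')$, this procedure queries each point of $\cQ(Z)$ for $\lceil8(n+\log(|\cQ(Z)|/\zeta'))/\theta^2\rceil$ times. It returns a matrix $\widehat U\in[0,1]^{m\times n}$ such that, at each of these points, $\pi^{\widehat U}$ is within $\theta/2$ of the empirical law in $\|\cdot\|_1$. If no such matrix exists, it returns an arbitrary one. Apply Hoeffding's inequality to each of the $2^n$ sets of actions. With probability at least $1-\zeta'$, the matrix $U$ itself qualifies, and then $\|\pi^{\widehat U}(q)-\pi^U(q)\|_1\le\theta$ for all $q\in\cQ(Z)$. In this case, we call the fit \emph{accurate}.

The next lemma shows that the responses determine the utility difference between two actions. The price depends only on how far \emph{those two} are from being best responses. Let
\[
\kappa(D)\coloneqq\tfrac1n\exp\big(-2K\psi(D_{1/(2n)}+D+2)\big).
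\]
By Equation~\eqref{eq:D}, we have $1/\kappa(D)\le n^Ce^{C\psi(D)}$ for $D\ge1$.

\begin{lemma}\label{lem:ident}
Let $v,\widehat v\in\R^n$ and $D\ge1$, and suppose that $v_j,v_h\ge\max_iv_i-D$. Then,
\[
\|\phi(v)-\phi(\widehat v)\|_1\ge\kappa(D)\min\big\{1,\ |(\widehat v_j-\widehat v_h)-(v_j-v_h)|\big\}.
\]
\end{lemma}

The $m$ query points around a base point turn this into an estimate of the entire vector $u_j-u_h$. The paths to $e_1$ then link the estimates obtained at different base points.

\begin{lemma}\label{lem:fit}
Let $D\ge D^\circ$, and suppose that $\|\pi^{\widehat U}(q)-\pi^U(q)\|_1\le\delta\kappa(D+2)$ for all $q\in\cQ(Z)$. Then, for all $j,h\in\cR^U_D(Z)\cup\cR^{\widehat U}_D(Z)$,
\[
\|(\widehat u_j-\widehat u_h)-(u_j-u_h)\|_\infty\le2n\delta .
\]
\end{lemma}

\subsection{\texttt{Basic-Points}}\label{sec:basic}

Take $I\subseteq[m]$ and $J\subseteq[n]$ with $|I|=|J|\ge1$. Consider the linear system requiring that $p$ vanishes outside $I$, that $\sum_ip_i=1$, and that $\widehat u_j\cdot p$ is the same for all $j\in J$. If this system has a unique solution and it lies in $\Delta_m$, we call that solution a \emph{basic point} of $\widehat U$. The procedure returns all the basic points, which are fewer than $\sum_s\binom ms\binom ns=e^{H_n}$.

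In vertex mode, each phase discovers a new action until no relevant one is left. In sparse mode, we rely on the following known form of the approximate Carath\'eodory theorem~\citep{RR22}.

\begin{lemma}\label{lem:sparse}
For all $p\in\Delta_m$ and $k\in[n]$, some $k$-uniform $q$ satisfies $\|U^\top(p-q)\|_\infty\le C_0\eta_k$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Suppose that all the fits in Algorithm~\ref{alg} are accurate. Then, in the last phase, $\cR^U_D(Z)$ contains every action that is $D^\circ$-close in $U$ at some point of $\Delta_m$.
\end{lemma}

\section{A matching lower bound}\label{sec:lower}

As in the lower bound of \citet{Peng19}, we hide one valuable action. Against a noisy follower, it is not enough for its region to be small. The action must also be \emph{far} from being a best response at almost every commitment that the leader may try.

\begin{definition}
Let $(U^s)_s$ be a finite family of matrices in $[0,1]^{m\times n}$ that share their first $n-1$ columns, and let $\adv_s(p)\coloneqq u^s_n\cdot p-\max_{j<n}u_j\cdot p$. The family is \emph{$(\gamma,H)$-hiding} if:
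\begin{itemize}
\item[(a)] for every $s$, some $p\in\Delta_m$ has $\adv_s(p)\ge\gamma$; and
\item[(b)] for every $p\in\Delta_m$, a uniformly random $s$ has $\adv_s(p)>-\gamma$ with probability at most $e^{-H}$.
\end{itemize}
\end{definition}

The key step is to show that, at every scale $k$, one can hide as well as Lemma~\ref{lem:sparse} permits.

\begin{lemma}\label{lem:hide}
There are absolute constants $c,C>0$ such that, for all $m,n\ge2$ and $k\in[n]$ with $H_k>C\log(mn)$, there is a $(c\eta_k,cH_k)$-hiding family.
\end{lemma}

We use two constructions. When $k=\mathcal O(m)$, the leader's actions are split into blocks, each containing one secret action. The first $n-1$ follower's actions force the leader to spread its mass evenly over the blocks, so it must guess many secrets at once. When $k\gg m$, there are too few subsets of $[m]$ for this. We then embed a product of polygons in the simplex, and we hide action $n$ at one of its vertices.

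\begin{theorem}\label{thm:lower}
Suppose that an algorithm uses at most $N$ samples and, in every $m\times n$ game, returns a $\frac14$-optimal commitment with probability at least $\frac12$. Then, $N+1\ge e^{c\cE}/(mn)^C$.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give the characterization announced in the introduction. Evaluating $\cE$ yields the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] If $\psi(x)=1+x^\alpha$ for a fixed $\alpha>0$, then $\cE=\widetilde\Theta(\min\{m,n,\sigma^{-2\alpha/(\alpha+2)}\})$.
\item[(ii)] For logit with $m=n$ and $\lambda\coloneqq1/\sigma\le m$, we have $\cE=\Theta(\min\{\lambda,(\lambda\log m)^{2/3}\})$.
\item[(iii)] For constant $\epsilon\le1/4$, the sample complexity is polynomial in $m$, $n$, and $1/\sigma$ if and only if $\psi(x)=\mathcal O(\log x)$ as $x\to\infty$.
\end{itemize}
\end{corollary}

\section{Learning an optimal commitment in smoothed SGs}\label{sec:smoothed}

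We now return to exact best responses, with ties broken in the leader's favor. Following \citet{ST04}, an adversary chooses the leader's payoffs and a matrix $A\in[0,1]^{m\times n}$, which the leader does not see. A matrix $G$ of i.i.d.\ standard Gaussians is then drawn once. The follower's matrix $U$ is $A+\sigma G$, with each entry rounded to the nearest multiple of $2^{-L}$. Probabilities are taken over $G$ and the coins of the algorithm.

Fix $\zeta\in(0,1/2)$ and let $\Lambda\coloneqq\log(mn/\zeta)$. We assume that $\sigma\le1$, that $2^{-L}\le\sigma/(50\sqrt\Lambda)$, and that the leader's payoffs have bit-complexity at most $L$.

\begin{lemma}\label{lem:support}
With probability at least $1-\zeta/2$, some optimal commitment has support of size at most $t\coloneqq\min\{m,n,\lceil C\Lambda^4/\sigma^2\rceil\}$.
\end{lemma}

The usual sampling argument only gives sparse strategies that induce an action approximately. Lemma~\ref{lem:support} is exact, and we obtain it by sampling the \emph{dual} solution. The support of an optimal commitment consists of maximizers of a dual score. The perturbation of the induced action adds an independent Gaussian to each coordinate of this score. Thus, with overwhelming probability, the score has few near-maximizers, and we can take a union bound over all sparse duals.

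\begin{theorem}\label{thm:smoothed}
In smoothed SGs:
\begin{itemize}
\item[(i)] an optimal commitment can be found with probability at least $1-\zeta$ by using $\mathrm{poly}(m,n,L,\Lambda)\,(3mn)^t$ samples, with $t$ as in Lemma~\ref{lem:support};
\item[(ii)] any algorithm that uses at most $N$ samples and, against every adversary, finds a $\frac14$-optimal commitment with probability at least $\frac12$ has
\[
N+1\ge(mn)^{-C}\exp\Big(c\min\Big\{m,\ n,\ \frac1{\sigma^2\log(mn)}\Big\}\Big).
\]
\end{itemize}
\end{theorem}

For square games, we also locate the noise level at which the problem becomes polynomial.

\begin{theorem}\label{thm:threshold}
Let $m=n$ be large enough. If $\sigma\ge4/\sqrt{\log m}$, then $\mathrm{poly}(m,L)$ samples suffice to find an optimal commitment with probability at least $1-1/m$. If $\sigma\le c/\sqrt{\log m}$, then any algorithm as in Theorem~\ref{thm:smoothed}(ii) needs $m^{c\log m}$ samples.
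\end{theorem}

\appendix
\section*{Appendix}
The remaining material is arranged in three parts.
\begin{itemize}
\item Appendix~\ref{app:related} reviews further related work and the origin of our tools.
\item Appendix~\ref{app:proofs} proves the results of Sections~\ref{sec:upper}--\ref{sec:smoothed}.
\item Appendix~\ref{app:tech} proves three auxiliary lemmas.
\end{itemize}

\section{Related Works}\label{app:related}

\paragraph{Learning from noisy responses}
\citet{Hag16} learn quantal attackers in security games from three commitments, at a cost that depends on the response probabilities. \citet{Bol26} consider exact best responses by followers of random types. The logit model is close to multinomial logistic bandits, whose regret bounds contain an additive term exponential in the norm of the parameter~\citep{BGR25}. \citet{DMV19} study the cost of search in binary logistic bandits. The results of \citet{Chen23} and \citet{Zhang26} cover regret and Markov dynamics, which we do not address.

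\paragraph{Smoothed games}
\citet{BBHR20} show that computing Nash equilibria remains hard after a perturbation. \citet{AS24} give a smoothed analysis of gradient methods in zero-sum games. Neither work considers learning from responses.

\paragraph{Origin of the tools}
Sparse approximations of strategies go back to \citet{Alt94} and \citet{LY94}. Lemma~\ref{lem:ident} is a quantitative form of the invertibility of choice probabilities~\citep{HM93}. Our vertex mode adapts the vertex checks of \citet{Peng19} and \citet{BBCMG} to noisy responses. Lemma~\ref{lem:signs} is a known property of random sign polytopes~\citep{LPRT05}, and Lemma~\ref{lem:top} is in the spirit of the winner-gap bounds of \citet{BV06}. The observation that one point per region allows learning with polynomially many samples is due to \citet{LCM09}, under non-degeneracy assumptions. Lemma~\ref{lem:anchors} dispenses with those assumptions by using the device of \citet{BBCMG} of moving a query towards an interior point.

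\section{Omitted Proofs}\label{app:proofs}

\subsection{Proofs Omitted from \texttt{Fit-Payoffs}}

\begin{proof}[Proof of Lemma~\ref{lem:ident}]
Shifting $v$ changes nothing, so assume that $\max_iv_i=0$. Let $w\coloneqq\widehat v-v$ and $g\coloneqq\min\{1,|w_j-w_h|\}$. We may assume that $g>0$ and $w_h\ge w_j+g$. The other entries of $w$ split $[w_j,w_h]$ into fewer than $n$ intervals. Hence, there is an interval $(x_0,x_0+g/n)\subseteq[w_j,w_h]$ containing no entry of $w$. The set $S\coloneqq\{i\mid w_i\ge x_0+g/n\}$ contains $h$ but not $j$, and $w_i\le x_0$ outside $S$.

Use the same errors for $v$ and $\widehat v$. If the maximizer of $v+\xi$ is in $S$, then so is that of $\widehat v+\xi$. Let $b\coloneqq D_{1/(2n)}$, and consider the event
\[
\xi_i\le b\ \ \forall i\ne j,h,\qquad v_j+\xi_j\in[b+1,b+2],\qquad 0<(v_j+\xi_j)-(v_h+\xi_h)<g/n .
\]
On this event, $j\notin S$ maximizes $v+\xi$. Moreover, for each $i\notin S$,
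\[
\widehat v_i+\xi_i\le v_j+\xi_j+x_0<v_h+\xi_h+x_0+g/n\le\widehat v_h+\xi_h ,
\]
so the maximizer of $\widehat v+\xi$ is in $S$.

The first condition has probability at least $1/2$. The other two involve only values of $\xi_j,\xi_h$ in $[0,b+D+2]$, where the density is at least $\rho\coloneqq e^{-K\psi(b+D+2)}$. Thus, the event has probability at least $\rho^2g/(2n)$, and the mass of $S$ grows by at least this amount from $\phi(v)$ to $\phi(\widehat v)$. The distance in $\|\cdot\|_1$ is at least twice as large, namely $\kappa(D)g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Call two actions \emph{adjacent} if they are $D$-close at a common base point, either both in $U$ or both in $\widehat U$. Let $j,h$ be adjacent at $q$, and let $x\coloneqq(\widehat u_j-\widehat u_h)-(u_j-u_h)$. Each point $q^i\coloneqq(1-\sigma)q+\sigma e_i$ satisfies $\|q^i-q\|_1\le2\sigma$, so both actions are $(D+2)$-close at $q$ and at $q^i$. Apply Lemma~\ref{lem:ident}, exchanging $U$ and $\widehat U$ if needed. Since $\delta<1$, we get $|x\cdot q|\le\sigma\delta$ and $|x\cdot q^i|\le\sigma\delta$. As $\sigma x_i=x\cdot q^i-(1-\sigma)\,x\cdot q$, it follows that $\|x\|_\infty\le2\delta$.

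By the triangle inequality, it now suffices to show that $\cR^U_D(Z)\cup\cR^{\widehat U}_D(Z)$ is connected under adjacency. Each action in $\cR^U_D(Z)$ is equal or adjacent to a best response at some base point. Consecutive points of a path are within $\sigma$ in $\|\cdot\|_1$, so a best response at one of them is $1$-close at the other. Following the paths to $e_1$, we see that $\cR^U_D(Z)$ is connected. The same holds for $\cR^{\widehat U}_D(Z)$.

Finally, some action $j$ has $\pi^U_j(e_1)\ge1/n$. Since $\delta\kappa(D+2)\le1/n$, it also has $\pi^{\widehat U}_j(e_1)\ge1/(2n)$. Both probabilities exceed $\epsilon/(4n)$, so $j$ is $D^\circ$-close at $e_1$ in both matrices. Hence, the two sets intersect.
\end{proof}

\subsection{Proofs Omitted from \texttt{Basic-Points}}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
The bound $1$ is trivial. The empirical law $q$ of $k$ draws from $p$ satisfies $\mathbb E\|p-q\|_1\le\sum_i\sqrt{p_i/k}\le\sqrt{m/k}$, which gives the second bound.

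For the third, we use the theorem of \citet{Spe85}: any $\nu$ vectors in $[-1,1]^n$ have a signed sum of $\|\cdot\|_\infty$-norm $\mathcal O(\sqrt{\nu\log(2+n/\nu)})$. View a $2\nu$-uniform strategy as a list of $2\nu$ rows of $U$, arranged in pairs. Apply the theorem to the differences within the pairs, and keep one row from each pair according to its sign. This gives a $\nu$-uniform strategy and changes $U^\top q$ by $\mathcal O(\sqrt{\log(2+n/\nu)/\nu})$. Start from a $2^sk$-uniform strategy within $1/k$ of $p$ in $\|\cdot\|_1$, and halve it $s$ times. The errors decay geometrically in $\nu=k,2k,4k,\dots$, so they sum to $\mathcal O(\sqrt{\log(en/k)/k})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
In sparse mode, passing from $p$ to the strategy of Lemma~\ref{lem:sparse} raises each gap by at most $2C_0\eta_k$, and the claim follows.

Consider vertex mode. We first observe that, for every $u\in\R^m$ and non-empty $\cR\subseteq[n]$, the function $u\cdot p-\max_{h\in\cR}\widehat u_h\cdot p$ is maximized over $\Delta_m$ at a basic point of $\widehat U$. Indeed, take an optimal vertex of the linear program maximizing $u\cdot p-y$ subject to $p\in\Delta_m$ and $y\ge\widehat u_h\cdot p$ for $h\in\cR$. If $I$ is the support of $p$, the $|I|+1$ variables $(p_I,y)$ are determined by $\sum_ip_i=1$ and by $|I|$ tight constraints $y=\widehat u_h\cdot p$.

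Let $Z_t$ and $\widehat U$ be the set and the fit of a phase $t<n$. The sets $\cR_t\coloneqq\cR^U_D(Z_t)$ are non-empty and increasing. Suppose that some $j\notin\cR_t$ is $D^\circ$-close at a point $p^\circ$. Fix $h_0\in\cR_t$, and let
\[
F(p)\coloneqq u_j\cdot p-\max_{h\in\cR_t}u_h\cdot p,\qquad
\widehat F(p)\coloneqq(u_j-u_{h_0}+\widehat u_{h_0})\cdot p-\max_{h\in\cR_t}\widehat u_h\cdot p .
\]
Lemma~\ref{lem:fit}, applied with $D+1$, gives $|F-\widehat F|\le2n\delta\le\sigma/2$ on $\Delta_m$. Some basic point $z\in Z_{t+1}$ maximizes $\widehat F$, and so $F(z)\ge F(p^\circ)-\sigma\ge-\sigma D$. If $\cR_t$ contains a best response to $z$, then $j$ is $D$-close at $z$, and $j\in\cR_{t+1}$. Otherwise, any best response to $z$ lies in $\cR_{t+1}\setminus\cR_t$. In both cases, $|\cR_{t+1}|>|\cR_t|$. Therefore, if the claim failed in phase $n$, we would have $|\cR_n|\ge n$, which is a contradiction.
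\end{proof}

\subsection{Proofs Omitted from \texttt{Learn-Noisy-Commitment}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
With probability at least $1-\zeta$, all the fits are accurate, and we assume that this is so. Consider the last phase. By Lemma~\ref{lem:fit} with $D+1$, all payoff differences within $\cR^U_D(Z)\cup\widehat S$ are estimated up to $2n\delta\le\sigma$.

First, we show that $\cR^U_D(Z)\subseteq\widehat S$. Let $j$ be $D$-close in $U$ at a base point $q$, and let $h\in\widehat S$ be a best response to $q$ in $\widehat U$. Then, $(\widehat u_h-\widehat u_j)\cdot q\le(u_h-u_j)\cdot q+\sigma\le\sigma(D+1)$, so $j\in\widehat S$. By Lemma~\ref{lem:cover}, no action outside $\widehat S$ is $D^\circ$-close anywhere in $U$.

Next, fix $p\in\Delta_m$, and give the true and the estimated follower the same errors. The true one plays outside $\widehat S$ with probability at most $2n\cdot\epsilon/(8n)=\epsilon/4$. If it plays $j\in\widehat S$ while the estimated one plays $h\ne j$, then
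\[
0\le(u_j-u_h)\cdot p/\sigma+\xi_j-\xi_h\le2n\delta/\sigma .
\]
As $f\le K$, this has probability at most $2Kn\delta/\sigma$ for each pair $(j,h)$, and at most $\epsilon/4$ in total. Hence, $\|\widehat\pi(p)-\pi^U(p)\|_1\le\epsilon$. The value of every commitment is then estimated within $\epsilon/2$, so the output is $\epsilon$-optimal.

It remains to count samples. In sparse mode, the choice of $k$ gives $\psi(\eta_k/\sigma)\le\cE$ and $H_{k-1}\le\cE$, where $H_0=0$. Thus, $|Z|\le e^{H_k}\le(m+1)e^{\cE}$. In vertex mode, $H_n\le\cE$, so $|Z|\le ne^{\cE}$. In both modes, Equation~\eqref{eq:D} and the doubling property of $\psi$ give $\psi(D+3)\le C(\log(n/\epsilon)+\cE)$. Therefore, both $|\cQ(Z)|\le(m+1)(T+1)|Z|$ and $1/(\delta\kappa(D+3))$ are at most $(mn/(\sigma\epsilon))^Ce^{C\cE}$. Since there are at most $n$ phases, the bound follows.
\end{proof}

\subsection{Proofs Omitted from Section~\ref{sec:lower}}

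\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $C_1$ be the constant in Lemma~\ref{lem:signs}, and set $C_2\coloneqq64^5$ and $C_3\coloneqq16C_1C_2$. Since $H_k\le\min\{k,m\}\log(mn)$, we may assume that $\min\{k,m\}\ge C_3$. We specify each follower's action by its payoff, an affine function on $\Delta_m$. If fewer than $n-1$ shared actions are specified, the rest are copies.

\medskip\noindent\emph{Case 1: $k\le C_2m$.} Let
\[
d\coloneqq\lfloor k/C_3\rfloor,\qquad b\coloneqq\lfloor m/d\rfloor\ge16,\qquad
r\coloneqq\min\Big\{d,\Big\lfloor\frac{\log(n/(2d))}{\log C_1}\Big\rfloor\Big\}\ge1,\qquad \beta\coloneqq\sqrt{\frac r{8d}} .
\]
Lemma~\ref{lem:signs} gives a set $W\subseteq\{\pm1\}^d$ of size at most $C_1^rd\le n-1$ with $\max_{w\in W}w\cdot z\ge\beta\|z\|_1$ for all $z$. Split $[m]$ into $d$ blocks, each of size at least $b$. Let $y_a(p)$ be the mass of block $a$, and let $z_a(p)\coloneqq y_a(p)-1/d$.

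For each $w\in W$, there is a shared action with payoff $\frac12+\frac14\,w\cdot z(p)$. The secret $s$ selects one element $s_a$ in each block $a$, and action $n$ has payoff $\frac12+\frac\beta4\big(\sum_ap_{s_a}-\frac34\big)$. All payoffs lie in $[0,1]$, since $\|z(p)\|_1\le2$. Let $\gamma\coloneqq\beta/16$.

If $p$ is uniform on the selected elements, then $z(p)=0$ and $\adv_s(p)=\gamma$. This proves (a). For (b), fix $p$ and let $X_a\coloneqq p_{s_a}/y_a(p)$, with $0/0\coloneqq0$. For a random $s$, these are independent variables in $[0,1]$ with mean at most $1/b$. Since $\sum_ap_{s_a}\le\frac1d\sum_aX_a+\|z(p)\|_1$, we have
\[
\adv_s(p)\le\frac\beta4\Big(\sum_ap_{s_a}-\frac34-\|z(p)\|_1\Big)\le\frac\beta4\Big(\frac1d\sum_aX_a-\frac34\Big).
\]
Thus, $\adv_s(p)>-\gamma$ requires $\sum_aX_a>d/2$. By convexity, $\mathbb E\,b^{X_a}\le1+(b-1)/b\le2$. By Markov's inequality, the probability is at most $2^db^{-d/2}\le b^{-d/4}$. Hence, the family is $(\gamma,\frac d4\log b)$-hiding.

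We check the parameters. First, $H_k\le k\log(e(1+m/k))\le2C_3d\log(e(b+2))\le4C_3d\log b$. Second, $n/(2d)\ge en/k$, so $r\ge c\min\{d,\log(en/k)\}$. As $d\le k$, this gives $\gamma\ge c\eta_k$.

\medskip\noindent\emph{Case 2: $k>C_2m$.} Let $R\coloneqq\lfloor(k/m)^{1/5}\rfloor\ge64$, and let
\[
r\coloneqq\min\Big\{\Big\lfloor\frac m{2C_1}\Big\rfloor,\Big\lfloor\frac{\log(n/m)}{\log(R+1)}\Big\rfloor\Big\}\ge1,\qquad
d\coloneqq\Big\lfloor\frac m{2C_1r}\Big\rfloor\ge1,\qquad \omega\coloneqq\frac1{4r\sqrt d}.
\]
Apply Lemma~\ref{lem:signs} in dimension $2d$, with its parameter $r$ equal to $1$. We get a set $W\subseteq\{\pm1\}^{2d}$ of at most $2C_1d$ vectors. Comparing support functions shows that its convex hull contains the cube $[-r\omega,r\omega]^{2d}$.

Split $[m]$ into $r$ blocks of size at least $2C_1d$. Label each $i\in[m]$ by some $w^i\in W$, so that every vector of $W$ appears in every block. For $a\in[r]$ and $h\in[d]$, define
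\[
x_{a,h}(p)\coloneqq\sum_{i\in\text{block }a}p_iw^i_h,\qquad y_{a,h}(p)\coloneqq\sum_{i\in\text{block }a}p_iw^i_{d+h}.
\]
By giving mass $1/r$ to each block, the leader can set these $2rd$ quantities to any values in $[-\omega,\omega]$.

Let $l_t(x)\coloneqq tx-\omega t^2/2$, let $\mathcal T\coloneqq\{0,\frac1R,\dots,1\}$, and let $\chi(x)\coloneqq\max_{t\in\mathcal T}l_t(x)$. The shared actions are indexed by $(h,t_1,\dots,t_r)\in[d]\times\mathcal T^r$. They number $d(R+1)^r\le dn/m\le n-1$. The secret $s$ is an $r\times d$ array with entries among the $R$ midpoints $\frac1{2R},\frac3{2R},\dots,\frac{2R-1}{2R}$. The raw payoffs of a shared action and of action $n$ are, respectively,
\[
\sum_a\big(l_{t_a}(x_{a,h})-y_{a,h}\big)\qquad\text{and}\qquad\frac1d\sum_{a,h}\big(l_{s_{a,h}}(x_{a,h})-y_{a,h}\big).
\]
At a pure strategy only one block has non-zero coordinates, so these values lie in $[-3,3]$. The actual payoffs are obtained by the map $u\mapsto(u+3)/6$.

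The best shared action has raw payoff $\max_h\sum_a(\chi(x_{a,h})-y_{a,h})$. This is at least the average over $h$, with equality if $y_{a,h}=\chi(x_{a,h})$ for all $a,h$. Moreover,
\[
l_{t'}(x)-l_t(x)=(t'-t)(x-\omega t)-\omega(t'-t)^2/2 .
\]
For a midpoint $t$, taking $t'=t\pm\frac1{2R}$ gives $l_t(x)-\chi(x)\le\frac\omega{8R^2}-\frac{|x-\omega t|}{2R}$, with equality at $x=\omega t$. Consequently,
\begin{equation}\label{eq:adv}
6\,\adv_s(p)\le\frac1d\sum_{a,h}\Big(\frac\omega{8R^2}-\frac{|x_{a,h}(p)-\omega s_{a,h}|}{2R}\Big).
\end{equation}
Equality holds when $x_{a,h}=\omega s_{a,h}$ and $y_{a,h}=\chi(\omega s_{a,h})\in[0,\omega/2]$ for all $a,h$, and the leader can achieve these values. This proves (a) with $\gamma\coloneqq r\omega/(48R^2)=1/(192R^2\sqrt d)$.

For (b), fix $p$, and call $(a,h)$ \emph{guessed} if $|x_{a,h}(p)-\omega s_{a,h}|<\omega/R$. For a random $s$, the pairs are guessed independently, each with probability at most $2/R$. If at most half of them are guessed, Equation~\eqref{eq:adv} gives $\adv_s(p)\le-\gamma$. More than half are guessed with probability at most $2^{rd}(2/R)^{rd/2}\le R^{-rd/4}$. Hence, the family is $(\gamma,\frac{rd}4\log R)$-hiding.

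We check the parameters. First, $rd\ge m/(4C_1)$ and $R\ge(k/m)^{1/10}$, while $H_k\le2m\log(k/m)$. Thus, $\frac{rd}4\log R\ge cH_k$. Second, $d\le m/r$ and $r\ge c\min\{m,\log(n/m)\}/R$. Since $mR^5\le k$ and $n/m\ge en/k$,
\[
\gamma\ge c\sqrt{\frac{\min\{m,\log(n/m)\}}{mR^5}}\ge c\eta_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ attain the maximum in Equation~\eqref{eq:E}. If $H_k\le C\log(mn)$, the claim is trivial. Otherwise, take the $(\gamma,H)$-hiding family of Lemma~\ref{lem:hide}. The leader gets $1$ if the follower plays $n$, and $0$ otherwise. Let $\tau\coloneqq2\,\Pp(|\xi|\ge\gamma/(2\sigma))$. By the doubling property, $\tau\le2Ke^{-c\psi(\eta_k/\sigma)}\le2Ke^{-c\cE}$. If $\tau>1/(8n)$, the claim is again trivial, so assume that $\tau\le1/(8n)$.

By (a), the optimal value is at least $1-n\tau\ge7/8$ for every $s$. If $\adv_s(p)\le-\gamma$, action $n$ is played at $p$ with probability at most $\tau$, so $p$ is not $\frac14$-optimal.

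Draw $s$ uniformly. Run a copy of the algorithm, with the same coins and errors, against a follower deprived of action $n$. The queries and the output of this copy are independent of $s$. The two runs coincide unless action $n$ wins at one of the queries of the copy. By (b), this has probability at most $e^{-H}+\tau$ for each query. Also by (b), the output of the copy is $\frac14$-optimal with probability at most $e^{-H}$. Hence, $\frac12\le(N+1)(e^{-H}+\tau)\le(N+1)\,Ce^{-c\cE}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $k_0\coloneqq\sigma^{-2\alpha/(\alpha+2)}$, so that $(\sigma\sqrt{k_0})^{-\alpha}=k_0$. We always have $H_k\le\min\{m,n,k\}\log(m+n)$. For $k>k_0$, we also have $\psi(\eta_k/\sigma)\le1+k_0\log^{\alpha/2}(en)$. This gives the upper bound. For the lower bound, take $k\coloneqq\min\{m,n,\lfloor k_0\rfloor\}$. Then, $H_k\ge k\log2$ and $\eta_k\ge k^{-1/2}$, so $\psi(\eta_k/\sigma)\ge k$.

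(ii) Clearly, $\cE\le1+\lambda$. Moreover, $\min\{H_k,1+\lambda\eta_k\}\le1+H_k^{1/3}(\lambda\eta_k)^{2/3}\le1+(\lambda\log(em))^{2/3}$. Conversely, take $k\coloneqq\lceil\lambda^{2/3}\log^{-1/3}(em)\rceil\le\lceil m^{2/3}\rceil$. Then, $H_k\ge ck\log(em)$ and $\eta_k\ge c\min\{1,\sqrt{\log(em)/k}\}$. Both $H_k$ and $\lambda\eta_k$ are thus at least $c\min\{\lambda,(\lambda\log m)^{2/3}\}$.

(iii) If $\psi(x)=\mathcal O(\log x)$, then $\cE\le\psi(1/\sigma)=\mathcal O(\log(2/\sigma))$. Conversely, $m=n=k=1/\sigma$ gives $\cE\ge\min\{m\log2,\psi(\sqrt m)\}$. By Theorem~\ref{thm:lower}, a polynomial bound forces $\psi(\sqrt m)=\mathcal O(\log m)$.
\end{proof}

\subsection{Proofs Omitted from Section~\ref{sec:smoothed}}

Let $B\coloneqq2\sqrt\Lambda$ and $M\coloneqq\lceil2+\sigma B\rceil\le5\sqrt\Lambda$. We call $G$ \emph{bounded} if all its entries are at most $B$ in absolute value. This fails with probability at most $2mn\,e^{-2\Lambda}\le\zeta/4$. When $G$ is bounded, the entries of $U$ lie in $[-M,M]$.

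\begin{proof}[Proof of Lemma~\ref{lem:support}]
Because ties favor the leader, there is an action $j$ such that every optimal solution of
\[
\max\{\ell_j\cdot p\mid p\in\Delta_m,\ (u_j-u_h)\cdot p\ge0\ \ \forall h\ne j\}
\]
is an optimal commitment. An optimal vertex has support at most $\min\{m,n\}$, so only the third bound needs a proof.

\emph{Step 1: the dual score.} We claim that some optimal solution is supported on the coordinates that maximize the vector $\mu\ell_j+u_j-Uw$, for some $\mu\ge0$ and some distribution $w$ on $[n]\setminus\{j\}$. By duality, there is $y\ge0$ such that all optimal solutions maximize $\big(\ell_j+\sum_{h\ne j}y_h(u_j-u_h)\big)\cdot p$ over $\Delta_m$. If $y\ne0$, the claim follows by dividing by $\|y\|_1$.

If $y=0$, the optimal solutions are supported on the set $I$ of maximizers of $\ell_j$. The zero-sum game on $I\times([n]\setminus\{j\})$ with payoffs $U_{ij}-U_{ih}$ then has non-negative value. Let $(p,w)$ be an equilibrium of this game. Then, $p$ is an optimal solution, supported on the maximizers of $u_j-Uw$ within $I$. The claim follows by taking $\mu$ large.

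\emph{Step 2: a net of scores.} Suppose that $G$ is bounded, so that the entries of $u_j-Uw$ lie in $[-2M,2M]$. The maximizers do not change if we replace $\mu\ell_j$ by the vector $v(\mu)$ with entries
\[
v_i(\mu)\coloneqq\max\big\{\mu\,(\ell_{j,i}-\max_{i'}\ell_{j,i'}),\ -5M\big\}.
\]
Let $\beta\coloneqq\sigma/(6e(B+1))\ge2^{-L}$, and round $v(\mu)$ down to multiples of $\beta$, obtaining $v'$. Each $v_i(\mu)$ is monotone in $\mu$. Thus, $v'$ belongs to a deterministic set of at most $1+m(5M/\beta+1)$ vectors. By Hoeffding's inequality, for $\nu\coloneqq\lceil2M^2\log(4m)/\beta^2\rceil=\mathcal O(\Lambda^3/\sigma^2)$, some $\nu$-uniform distribution $w'$ on $[n]\setminus\{j\}$ has $\|Uw-Uw'\|_\infty\le\beta$.

Let $a_j$ and $g_j$ be the $j$-th columns of $A$ and $G$. Let $\mathcal F_j$ be the set of all vectors $v'+a_j-Uw'$, as $v'$ and $w'$ range over their possible values. This set does not depend on $g_j$, and $\log|\mathcal F_j|=\mathcal O(\Lambda^4/\sigma^2)$. We have shown that $v(\mu)+u_j-Uw$ is within $3\beta$ of $b+\sigma g_j$ in each coordinate, for some $b\in\mathcal F_j$. Therefore, on the support of the solution from Step 1, the vector $b/\sigma+g_j$ is within $6\beta/\sigma=1/(e(B+1))$ of its maximum.

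\emph{Step 3: a union bound.} Fix any $j\in[n]$ and condition on the other columns of $G$. For each $b\in\mathcal F_j$, Lemma~\ref{lem:top} bounds by $e^{-t}$ the probability that $\|g_j\|_\infty\le B$ and more than $t$ coordinates are that close to the maximum. For $t=\lceil C\Lambda^4/\sigma^2\rceil$, the sum over all $j$ and $b$ is at most $\zeta/4$. Adding the probability that $G$ is not bounded concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothed}]
(i) When $G$ is bounded, the map $u\mapsto(u+M)/(2M)$ takes the follower's payoffs into $[0,1]$, with bit-complexity $\mathcal O(L+\log M)$, and it preserves the responses. For each set of $t$ leader's actions, run the algorithm of Theorem~\ref{thm:source} on the corresponding subgame with failure probability $\zeta/4$. Abort any run that exceeds its sample bound. Query each returned commitment once to learn its value, and output the best one.

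The output is optimal if $G$ is bounded, the event of Lemma~\ref{lem:support} holds, and the run on one fixed superset of the optimal support succeeds. This has probability at least $1-\zeta$. The sample bound follows from $\binom mt\binom{t+2n}{t}\le(3mn)^t$.

(ii) Take $\zeta=1/4$ in the definitions of $\Lambda$ and $B$. We show that a $(\gamma,H)$-hiding family with $\gamma>6\sigma\sqrt\Lambda$ forces $N+1\ge e^H/4$. Let $A$ be a uniformly random member $U^s$ of the family, and let the leader get $1$ from action $n$ and $0$ otherwise. Ties among the other actions go to the smallest index.

If $G$ is bounded, each payoff moves by at most $\sigma B+2^{-L}\le3\sigma\sqrt\Lambda<\gamma/2$. Then, the optimal value is $1$, and action $n$ is not a best response wherever $\adv_s(p)\le-\gamma$. As in the proof of Theorem~\ref{thm:lower}, run a copy of the algorithm against a follower deprived of action $n$, with the same $G$ and the same coins. Its queries and output are independent of $s$. If all of them have $\adv_s\le-\gamma$, the two runs coincide and the output has value $0$. Thus, $\frac12\le\frac1{16}+(N+1)e^{-H}$, as claimed.

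Now take $k\coloneqq\min\{m,n,\lfloor c/(\sigma^2\Lambda)\rfloor\}$ for a small constant $c$. If $k=0$ or $H_k\le C\log(mn)$, the bound is trivial. Otherwise, apply Lemma~\ref{lem:hide}, noting that $\eta_k\ge k^{-1/2}$ and $H_k\ge k\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For the lower bound, take $k\coloneqq\lceil\log m\rceil$. Then, $\eta_k\ge c$ and $H_k\ge c\log^2m$. Lemma~\ref{lem:hide} and the proof of Theorem~\ref{thm:smoothed}(ii) give the claim.

For the upper bound, take $\zeta=1/m$ in the definitions of $B$ and $M$. Let $q^j$ be uniform on the $32$ largest entries of $g_j$. A standard Gaussian exceeds $\sqrt{\log m}$ with probability at least $m^{-0.6}$. By a Chernoff bound, $g_j\cdot q^j\ge\sqrt{\log m}$ except with probability $\exp(-m^{0.4}/8)$. For $h\ne j$, the variable $g_h\cdot q^j$ is a centered Gaussian of variance $1/32$, so it exceeds $\frac12\sqrt{\log m}$ with probability at most $m^{-4}$. Hence, with probability at least $1-1/m$, the matrix $G$ is bounded and, for all $h\ne j$,
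\[
(u_j-u_h)\cdot q^j\ge\tfrac\sigma2\sqrt{\log m}-1-2^{-L}>0 .
\]
Assume that this is so. Then, $U$ belongs to the finite set $\cU$ of matrices with distinct columns whose entries are multiples of $2^{-L}$ in $[-M,M]$.

Move each $32$-uniform strategy slightly, to a point at which no matrix of $\cU$ has a tie. Since $\cU$ is finite, this can be done while preserving all strict comparisons between actions. Query these at most $m^{32}$ points. Every action $j$ is returned at some point $z_j$. Discard from $\cU$ the matrices that disagree with the answers, and apply Lemma~\ref{lem:anchors}, noting that $\log|\cU|=\mathrm{poly}(m,L)$. Once the regions are known, maximizing $\ell_j\cdot p$ over all $j$ and $p\in\cP_j$ gives an optimal commitment.
\end{proof}

\section{Additional Technical Lemmas}\label{app:tech}

\begin{lemma}\label{lem:signs}
There is an integer $C_1\ge2$ such that, for all integers $1\le r\le d$, some $W\subseteq\{\pm1\}^d$ with $|W|\le C_1^rd$ satisfies $\max_{w\in W}w\cdot z\ge\sqrt{r/(8d)}\,\|z\|_1$ for all $z\in\R^d$.
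\end{lemma}

\begin{proof}
Fix $z$ and draw $w$ uniformly from $\{\pm1\}^d$. Split $[d]$ into $r$ parts of size at most $2d/r$, and let $z'$ be the restriction of $z$ to one part. We have $\mathbb E(w\cdot z')^4\le3\|z'\|_2^4$. By the Paley--Zygmund inequality and symmetry, with probability at least $3/32>1/11$,
\[
w\cdot z'\ge\tfrac12\|z'\|_2\ge\sqrt{r/(8d)}\,\|z'\|_1 .
\]
The parts are independent, so the halfspace $\{w\mid w\cdot z\ge\sqrt{r/(8d)}\,\|z\|_1\}$ has probability at least $\rho\coloneqq11^{-r}$. By the $\varepsilon$-net theorem~\citep{HW87}, some set of $\mathcal O(d\rho^{-1}\log(d/\rho))$ points meets every halfspace of probability at least $\rho$; we use its standard sharper form, with $\mathcal O(d\rho^{-1}\log(1/\rho))$ points, which holds for any finitely supported distribution and any set system of VC dimension $\mathcal O(d)$. This size is at most $C_1^rd$.
\end{proof}

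\begin{lemma}\label{lem:top}
Let $b\in\R^m$, $B\ge1$, and $\varrho>0$, let $t\ge1$ be an integer, and let $g$ be a standard Gaussian vector in $\R^m$. The probability that $\|g\|_\infty\le B$ and more than $t$ entries of $b+g$ are within $\varrho$ of the largest is at most $(\varrho(B+1))^t$.
\end{lemma}

\begin{proof}
The Gaussian hazard rate is increasing, and at $B$ it is at most $B+1/B\le B+1$. Hence, for every $z\in\R$,
\begin{equation}\label{eq:hazard}
\Pp\big(z<g_i\le\min\{z+\varrho,B\}\big)\le\varrho(B+1)\,\Pp(g_i>z).
\end{equation}
We may assume that $t<m$. Let $X\coloneqq b+g$. For $I\subseteq[m]$ of size $t$, let $x_I\coloneqq\max_{i\notin I}X_i$, and let $E_I$ be the event that $X_i>x_I$ for all $i\in I$. These events are disjoint, and almost surely one of them occurs. Within $E_I$, the event in the statement implies that $X_i\le x_I+\varrho$ and $g_i\le B$ for all $i\in I$. Condition on the entries outside $I$, and apply Equation~\eqref{eq:hazard} to each of the $t$ independent entries in $I$. The joint probability is at most $(\varrho(B+1))^t\,\Pp(E_I)$. Summing over $I$ concludes the proof.
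\end{proof}

\begin{lemma}\label{lem:anchors}
Suppose that the leader knows a finite set $\cU\ni U$ of $m\times n$ matrices and points $z_1,\dots,z_n\in\Delta_m$ such that, in every matrix of $\cU$, each action $j$ is the unique best response to $z_j$. Then, $\mathcal O(m^2n^3\log(2|\cU|))$ best responses suffice to determine all the regions $\cP_j$.
\end{lemma}

\begin{proof}
We proceed in rounds, shrinking $\cU$. By the centerpoint theorem~\citep{Rado46}, there is a matrix $\widehat U$ such that every closed halfspace containing it contains at least a $1/(mn+1)$ fraction of $\cU$. It lies in the convex hull of $\cU$, so each $j$ is the unique best response to $z_j$ in $\widehat U$ as well. In particular, its regions $\widehat\cP_j$ are full-dimensional and its columns are distinct.

For each pair $j\ne h$, take an affine basis of $\widehat\cP_j\cap\widehat\cP_h$. For each point $x$ in the basis, query $(1-\tau)x+\tau z_j$ and $(1-\tau)x+\tau z_h$. Here, $\tau>0$ is so small that, in every matrix of $\cU$, a best response to either point is also a best response to $x$. Such a $\tau$ exists because $\cU$ is finite. In $\widehat U$, the unique best responses to the two points are $j$ and $h$, respectively. A round uses at most $mn^2$ samples.

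Suppose that, at some queried point $q$, the answer $j'$ differs from the prediction $j$. Discard all matrices $U'$ with $(u'_{j'}-u'_j)\cdot q<0$. This open halfspace contains $\widehat U$ but not $U$, so at least a $1/(mn+1)$ fraction of $\cU$ is removed. This can happen at most $(mn+1)\log|\cU|$ times.

Suppose instead that all the predictions are correct. Then, $u_j-u_h$ vanishes on $\widehat\cP_j\cap\widehat\cP_h$ for every pair. If this set is a facet of $\widehat\cP_j$, it spans a subspace of dimension $m-1$. Thus, $u_j-u_h$ is a multiple of $\widehat u_j-\widehat u_h$, and evaluating at $z_j$ shows that the multiple is positive. So $\cP_j$ satisfies every facet inequality of $\widehat\cP_j$, that is, $\cP_j\subseteq\widehat\cP_j$. The closed sets $\cP_j$ cover $\Delta_m$, and the interior of $\widehat\cP_j$ meets no other $\widehat\cP_h$. Therefore, $\cP_j=\widehat\cP_j$ for all $j$.
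\end{proof}

\end{document}
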